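\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\large\bf Critical points of arbitrarily many coupled order parameters\\ in two dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We solve the fixed point equations of scale invariant scattering for any number of coupled Ising, $O(N)$ and $q$-state Potts order parameters, with independent real values $N\geq 1$, $q\geq 2$ and no symmetry relating them. Apart from one Ashkin-Teller line, the coupled solutions are given by real orthogonal projectors with prescribed diagonal, and their existence is decided by an integer sum rule. In particular, $k\geq2$ Ising variables admit a fully coupled solution if and only if $k$ is even. Below $N=1$ we give all solutions for $O(N)\times O(M)$ with $N$ and $M$ real, and for a vector with $N>0$ coupled to any number of Ising variables. We also construct a large family of solutions for multicolor gases of nonintersecting loops.
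\end{abstract}

Several kinds of order can become critical together in the same system, and one would like to know when their fluctuations remain coupled at large distances. In two dimensions the answer depends strongly on the symmetries. Two Ising variables stay coupled along the critical line of the Ashkin-Teller (AT) model \cite{AT}, while three or more, coupled symmetrically, can produce a first order transition \cite{GW}. The XY-Ising model \cite{GKLN} and coupled Potts models \cite{DJLP} have required separate and largely numerical studies. Scale invariant scattering \cite{paraf,review} provides a common algebraic approach, in which renormalization group fixed points are sought among the constant solutions of the crossing and unitarity equations. Delfino and Lamsen solved these equations for one $O(N)$ vector coupled to one Ising variable \cite{DL}, and Lamsen, Diouane and Delfino solved them for two Potts models \cite{LDD}. More than two order parameters have been treated when they are identical copies related by permutations, namely for replicas \cite{random,DLrandom} and for the multicolor AT model \cite{MD}. Without this symmetry the number of coupled quadratic equations grows as the square of the number of order parameters, and solving them case by case is no longer possible.

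Here we solve the equations for an arbitrary number $k$ of order parameters, which need not be of the same kind. Each order parameter enters the coupled problem through a single complex number, and these numbers are constrained by one sum rule. This gives the complete classification for all mixtures of Ising, vector ($N\geq1$) and Potts ($q\geq2$) variables. We then turn to $N<1$ and recover the classification of \cite{DL} as a special case. The results are exact statements about the scattering equations, for the particle content used in \cite{DL,LDD}. Their relation to conformal field theories is discussed at the end.

The systems we have in mind have a symmetry $G_1\times\cdots\times G_k$ and a lattice Hamiltonian such as
\begin{equation}
{\cal H}=-\sum_{\langle x,y\rangle}\Big[\sum_{i}J_i\,e_i(x,y)+\sum_{i<j}J_{ij}\,e_i(x,y)\,e_j(x,y)\Big],
\label{lattice}
\end{equation}
where $e_i(x,y)={\bf s}_i(x)\cdot{\bf s}_i(y)$ for a vector or Ising variable and $e_i(x,y)=\delta_{s_i(x),s_i(y)}$ for a Potts variable. In the framework of \cite{paraf} a fixed point is described by massless particles whose scattering is elastic and independent of energy. Space reflection, time reversal, crossing and unitarity read
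\begin{equation}
S_{ab}^{cd}=S_{ba}^{dc}=S_{cd}^{ab}=\big[S_{ad}^{cb}\big]^*,\qquad
\sum_{e,f}S_{ab}^{ef}\big[S_{ef}^{cd}\big]^*=\delta_{ac}\delta_{bd}\,.
\label{fp}
\end{equation}
The $i$-th order parameter, or sector, contributes $n_i$ self-conjugate particles. They carry a nontrivial, real, absolutely irreducible representation of $G_i$ and are neutral under the other groups. Thus $n=1$ for Ising and $n=N$ for $O(N)$. For Potts the particles are kinks $A_{\alpha\beta}$ separating two colors, and $n=q-1$ counts the kinks with a given $\alpha$. As usual, $N$ and $q$ are continued to real values in the equations.

Symmetry forbids an amplitude with exactly one leg in a given sector. Hence either all four legs lie in one sector, or two lie in sector $i$ and two in sector $j$. In the second case there are three amplitudes: the annihilation $K_{ij}=K_{ji}$ of a pair of one sector into a pair of the other, the reflection $K_{ij}^*$ obtained from it by crossing, and the transmission $t_{ij}$, which crossing makes real. Unitarity on states containing particles of two different sectors is then
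\begin{equation}
|K_{ij}|^2+t_{ij}^2=1,\qquad t_{ij}\re K_{ij}=0\,.
\label{mixed}
\end{equation}
So $K_{ij}$ is either a phase, or imaginary with modulus at most one.

Among the two-particle states of sector $i$, only the singlet $\Omega_i=n_i^{-1/2}\sum_a|aa\rangle$ can annihilate into another sector. For Potts this state is $n_i^{-1/2}\sum_{\beta\neq\alpha}A_{\alpha\beta}A_{\beta\alpha}$. On the singlets $S$ acts as the symmetric $k\times k$ matrix
\begin{equation}
U_{ii}=z_i\equiv\langle\Omega_i|S|\Omega_i\rangle,\qquad U_{ij}=\sqrt{n_in_j}\,K_{ij}\quad(i\neq j),\qquad UU^\dagger=1\,.
\label{U}
\end{equation}
What remains of (\ref{fp}) is crossing within each sector and unitarity on its nonsinglet states. We call these the {\it internal} conditions, since they do not involve the other sectors.

We say that a solution is {\it connected} if the graph with an edge $ij$ for each $K_{ij}\neq0$ is connected, and use the same word for matrices. A general solution is a collection of connected ones, joined by arbitrary signs $t_{ij}=\pm1$. A sector is decoupled exactly when $|z_i|=1$, and coupling requires $|z_i|<1$. It is therefore enough to solve the internal conditions and then find the connected solutions with $k\geq2$.

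\begin{table}
\begin{center}
\begin{tabular}{l|c|c}
\hline
Sector & $n$ & $\kappa$\\
\hline\hline
Ising & $1$ & $1$\\
$O(N)$, type B & $N$ & $1$\\
$O(N)$, type L & $N$ & $N+1$\\
Potts, $q>2$ & $q-1$ & $1\pm(q-1)$, \ \ $1\pm\frac{(q-1)(4-q)}{q-2}$\\[0.3em]
Irreducible antisymmetric square & $2,3,\ldots$ & $|\kappa|\geq1$\\
\hline
\end{tabular}
\caption{Parameters of the singlet amplitude (\ref{ellipse}) allowed by the internal conditions. The last row includes clock and hypercubic order parameters.}
\label{sectors}
\end{center}
\end{table}

For all the sectors of Table~\ref{sectors} the internal conditions place $z$ on an ellipse,
\begin{equation}
z=\kappa\cos\psi+i\,(n-1)\sin\psi\,,\qquad\psi\ \text{real}.
\label{ellipse}
\end{equation}
For Ising, $z$ is the only amplitude and is real by crossing. For $O(N)$ one has annihilation, transmission and reflection amplitudes $S_1,S_2,S_3$, with $S_3=S_1^*$, $S_2$ real and $z=NS_1+S_2+S_3$. The nonsinglet conditions $|S_2\pm S_3|=1$ have two families of solutions,
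\begin{equation}
\text{B}:\ \ S_1=i\sin\psi,\ \ S_2=\cos\psi\,;\qquad\qquad\text{L}:\ \ S_1=e^{i\psi},\ \ S_2=0\,,
\label{BL}
\end{equation}
which give $\kappa=1$ and $\kappa=N+1$.

For Potts with $q>2$, in the notation of \cite{LDD}, $S_0$ and $S_3$ are real, $S_1=S_2^*$ and $z=S_3+(q-2)S_2$. The nonsinglet eigenvalues, which must be phases, are $S_3-S_2$, $S_1-S_0$ and $S_1+(q-3)S_0$. Writing $S_3-S_2=e^{-i\psi}$ and $x=\re S_2$, we get $z=\cos\psi+(q-1)x+i(q-2)\sin\psi$. Each of $x-S_0$ and $x+(q-3)S_0$ must equal $\pm\cos\psi$. Equal signs give $S_0=0$ and $x=\pm\cos\psi$. Opposite signs give $S_0=\pm\frac{2}{q-2}\cos\psi$ and $x=\frac{4-q}{2}S_0$. These are the four entries of the table.

The last row concerns any multiplet with $n\geq2$ components for which the antisymmetric two-particle states form an irreducible real representation. Write the internal amplitudes as $S=A+iB$, with $A$ and $B$ real. By (\ref{fp}), $B_{ab}^{cd}$ is antisymmetric under $a\leftrightarrow c$ and under $b\leftrightarrow d$, and symmetric under the exchange of these two pairs. It is an invariant symmetric form on an irreducible representation, and so equals $\beta(\delta_{ab}\delta_{cd}-\delta_{ad}\delta_{bc})$. Hence $\im z=(n-1)\beta$, and $A^2=1-\beta^2$ on nonsinglet states. On antisymmetric states $A$ is a constant, which we call $\cos\psi$, with $\beta=\sin\psi$. It follows that
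\begin{equation}
Q\equiv\cos\psi-A=2\cos\psi\;\Pi+y\,|\Omega\rangle\langle\Omega|\,,\qquad y=\cos\psi-\re z\,,
\end{equation}
where $\Pi$ projects on a subspace of the traceless symmetric states (we take $\Pi=0$ if $\cos\psi=0$). The tensor $Q_{ab}^{cd}$ is symmetric under $a\leftrightarrow b$, under $c\leftrightarrow d$ and, by crossing, under $b\leftrightarrow d$. It is thus totally symmetric. The equality of $\sum_{a,b}Q_{ab}^{ab}$ and $\sum_{a,b}Q_{aa}^{bb}$ reads $2\cos\psi\,\tr\Pi+y=ny$, which gives (\ref{ellipse}) with $\kappa=1-2\lambda$ and $\lambda=\tr\Pi/(n-1)$.

If $\Pi=0$ then $\kappa=1$. Otherwise we write the positive operator $\Pi+\lambda|\Omega\rangle\langle\Omega|$ as $\sum_s|T_s\rangle\langle T_s|$, with real symmetric matrices $T_s$. By total symmetry it acts on a symmetric matrix as $Z\mapsto\sum_sT_sZT_s$. This map preserves matrix inequalities and sends $1$ to $\lambda1$, so it multiplies the operator norm of $Z$ by at most $\lambda$. Since it fixes the range of $\Pi$, we have $\lambda\geq1$ and $\kappa\leq-1$. This completes Table~\ref{sectors}.

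We can now state the main result, which holds whatever the groups $G_i$ are.

\medskip\noindent
{\it Let $k\geq2$ and $n_i\geq1$, and choose in each sector a solution of the internal conditions. These extend to a connected solution of (\ref{fp}) if and only if
\begin{equation}
z_j=d+i\sqrt{1-d^2}\;c_j\,,\qquad\quad\sum_{j=1}^kc_j=2m-k\,,
\label{rule}
\end{equation}
with $d,c_1,\ldots,c_k\in(-1,1)$ and $m$ an integer. The extensions are
\begin{equation}
U=d+i\sqrt{1-d^2}\;(2P-1)\,,\qquad t_{ij}=\pm\sqrt{1-|K_{ij}|^2}\,,
\label{general}
\end{equation}
where the signs are independent and $P$ is any connected real orthogonal projector with $P_{jj}=(1+c_j)/2$. These projectors form a nonempty smooth manifold of dimension
\begin{equation}
(m-1)(k-m-1)\,.
\label{dim}
\end{equation}
The only other connected solutions have $k=2$, $n_1=n_2=1$, $z_1=z_2=t_{12}=0$ and $K_{12}$ an arbitrary phase.}
\medskip

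To prove this, suppose first that some $K_{ij}$ has a nonzero real part. By (\ref{mixed}) it is a phase, so $|U_{ij}|=\sqrt{n_in_j}\geq1$. The rows of $U$ have unit norm, so $n_i=n_j=1$ and rows $i$ and $j$ contain no other entry. This is the exceptional case, which satisfies (\ref{rule}) with $d=0$ and $m=1$. In every other case $U=D+iH$, with $D$ real diagonal and $H$ real symmetric, and unitarity becomes
\begin{equation}
(D_{ii}-D_{jj})H_{ij}=0\,,\qquad D^2+H^2=1\,.
\label{DH}
\end{equation}
Connectedness makes $D$ a multiple $d$ of the identity, and $H\neq0$ gives $|d|<1$. Then $H/\sqrt{1-d^2}$ squares to one and equals $2P-1$ for a real orthogonal projector $P$. We have $P_{jj}(1-P_{jj})=\sum_{l\neq j}P_{jl}^2>0$, so $|c_j|<1$, and the sum rule says that $\tr P$ is the rank $m$. Conversely, (\ref{general}) is unitary, and it satisfies (\ref{mixed}) because $K_{ij}$ is imaginary and $|K_{ij}|\leq|U_{ij}|\leq1$.

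It remains to show that any $p_1,\ldots,p_k\in(0,1)$ with integer sum $m$ are the diagonal of a connected projector, and to count the parameters. Without connectedness, existence is Horn's theorem \cite{Horn,Kadison}. With it, we argue by induction on $k$. For $k=2$ take $P_{ij}=\sqrt{p_ip_j}$. For $k\geq3$, the replacement $P\to1-P$ lets us assume $m\leq k/2$, so that the two smallest entries obey $p_1+p_2\leq1$. If $p_1+p_2<1$, take a connected projector $P'$ with diagonal $(p_1+p_2,p_3,\ldots,p_k)$. Let $V$ be the isometry sending its basis vectors to $(\sqrt{p_1}\,e_1+\sqrt{p_2}\,e_2)/\sqrt{p_1+p_2},\,e_3,\ldots,e_k$. Then $VP'V^T$ is connected and has the required diagonal. If $p_1+p_2=1$, all the $p_j$ equal $1/2$, and we take
\begin{equation}
P=\frac12\begin{pmatrix}1&O\\O^T&1\end{pmatrix},
\label{block}
\end{equation}
with $O$ an $m\times m$ orthogonal matrix without zero entries, for instance a generic reflection.

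The dimension follows from an argument familiar in the theory of tight frames \cite{frames}. Projectors of rank $m$ form a manifold of dimension $m(k-m)$, in which the connected ones are an open set. The tangent vectors are $[W,P]$ with $W$ antisymmetric. A diagonal matrix $\Lambda$ is orthogonal to all of them only if $[P,\Lambda]=0$, which for connected $P$ means $\Lambda\propto1$. Fixing the diagonal therefore imposes exactly $k-1$ independent conditions, and $m(k-m)-(k-1)$ equals (\ref{dim}). The proof is complete.

Table~\ref{sectors} makes the result explicit. From $\kappa_j\cos\psi_j=d$ we get\footnote{At the two irrational values of $q$ where a $\kappa_j$ vanishes, one has instead $d=0$ and $c_j=(n_j-1)\sin\psi_j$.}
\begin{equation}
c_j=\pm(n_j-1)\sqrt{\frac{1-d^2/\kappa_j^2}{1-d^2}}\,,\qquad|d|\leq|\kappa_j|\,.
\label{cj}
\end{equation}
For any $k$, the existence problem is thus reduced to a single equation for the single unknown $d$. We discuss its consequences in turn.

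For $k$ Ising variables all the $c_j$ vanish, and the sum rule reads $k=2m$. Connected solutions exist if and only if $k$ is even. Since $d$ is free, they form a family of dimension $(k/2-1)^2+1$. For $k=2$, the choices $t_{12}=\pm d$ and the exceptional case give the three AT lines of \cite{DL,MD}. For $k\geq4$ there are new families, of which (\ref{block}) is an example. They are absent from the permutation symmetric analysis of \cite{MD}, because a matrix with zero diagonal and equal off-diagonal entries can square to one only for $k=2$.

For vectors, (\ref{ellipse}) gives $|z|\geq1$ when $N\geq2$. Such a vector decouples, whatever the number and nature of the other sectors. For $1\leq N_j<2$ and all sectors of type B, $c_j=\pm(N_j-1)$ does not depend on $d$. Connected solutions of this type then exist, for every $d$, precisely when
\begin{equation}
\pm N_1\pm N_2\pm\cdots\pm N_k\ \ \text{is an even integer}
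\label{even}
\end{equation}
for some choice of signs.

The threshold $N=2$ is sharp for every $k\geq2$. Indeed, take $k$ vectors with the same $N\in(1,2)$. For $k$ even (\ref{even}) holds. For $k$ odd, note that in a sector of type L the value of $|c_j|$ runs from $N-1$ to infinity as $d$ goes from $0$ to $1$, so that we can choose $d$ with $|c_j|=N/2$. The sum rule is then satisfied by two sectors of type L with $c_j=N/2$, one of type B with $c_j=1-N$, and pairs of type B with opposite $c_j$.

For integer parameters the answer is particularly simple. The sectors in the last row of Table~\ref{sectors} have $|z|\geq1$ and always decouple. A Potts sector with $q\geq3$ can couple only if $|\kappa|<1$. This happens for $3<q<4$ and for $4<q<(7+\sqrt{17})/2$, where the upper endpoint is the one found for a single Potts model in \cite{DT}. The only integer in these ranges is $q=5$, with $\kappa=-1/3$. Then $c_j=\pm\gamma$, where $\gamma=3\sqrt{(1-9d^2)/(1-d^2)}$ covers $[0,1)$ as $d^2$ decreases from $1/9$ to $1/10$. For $k$ even, $\gamma=0$ satisfies the sum rule. For $k$ odd the sum of the $c_j$ must be odd, which requires a number $h\geq2$ of these Potts sectors, and is then achieved with $\gamma=1/h$. Hence {\it $k\geq2$ sectors of Table~\ref{sectors} with integer $n_i$ admit a connected solution if and only if each is Ising or five-state Potts, and either $k$ is even or at least two are five-state Potts.} For two Potts models this gives the pairs $(2,2)$, $(2,5)$ and $(5,5)$, in agreement with \cite{LDD}.

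We now leave the range $n_i\geq1$, and first consider one vector, labeled $0$, together with any number of Ising variables. {\it For $N>1$ the vector decouples. For $0<N<1$ its connected component contains at most one Ising variable.} The solutions for this component are then those of \cite{DL}, and the other Ising variables are decoupled or form the even clusters found above. Since $N=1$ is the pure Ising case, this classifies the solutions for all $N>0$.

The proof uses the following consequence of (\ref{DH}). Let a connected symmetric unitary matrix of size at least two have imaginary off-diagonal entries. If all its diagonal entries but one are real, the last is real too, because its $c_j$ is an integer in $(-1,1)$.

Take now a connected solution with $N\neq1$ containing the vector and some Ising variables. Since $|z_0|<1$ and $\kappa\geq1$, we have $\sin\psi_0\neq0$ and so $\im z_0\neq0$. The amplitudes $K_{ij}$ between Ising sectors are imaginary, as otherwise that pair would be isolated. By the remark just made, some $K_{0j}$, say $K_{01}$, has a nonzero real part and is a phase. For $N>1$ this gives $|U_{01}|>1$, which is impossible. For $N<1$, the bound $|z_0|\geq1-N$ gives $\sum_j|K_{0j}|^2\leq2-N<2$, so all the other $K_{0j}$ are imaginary.

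Write $U=X+iY$, with $X$ and $Y$ real, so that $[X,Y]=0$. The matrix $X$ is diagonal except for the block of indices $0,1$. Since $X_{01}\neq0$, this block has two distinct eigenvalues, with normalized eigenvectors $f_\pm$ whose two components are both nonzero. In the basis $f_+,f_-,e_2,e_3,\ldots$ the off-diagonal entries of $U$ are imaginary, and by (\ref{DH}) $f_+$ and $f_-$ lie in different components. The block of $Y$ is therefore $y_+f_+f_+^T+y_-f_-f_-^T$. If there were a second Ising variable, one of the two components, say that of $f_+$, would have size at least two, and the remark would give $y_+=0$. Then $Y_{11}=0$ would force $y_-=0$, and so $\im z_0=Y_{00}=0$. This contradiction proves the claim.

For two vectors, with symmetry $O(N)\times O(M)$, all real values of the parameters can be treated. Set $K=K_{12}$ and $r=|K|$. Written for the amplitudes rather than for the normalized singlets, the equations (\ref{U}) are polynomial in $N$ and $M$:
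\begin{equation}
w_1=Mr^2,\qquad w_2=Nr^2,\qquad z_1K^*+Kz_2^*=0\,.
\label{two}
\end{equation}
Here, for a vector with $n$ components, $w=-n|S_1|^2-2\re S_1^2$, that is
\begin{equation}
w=(2-n)\sin^2\psi\quad\text{(type B)},\qquad w=4\sin^2\psi-2-n\quad\text{(type L)},
\label{w}
\end{equation}
and $|z|^2=1-nw$ in both cases. For $r=0$ the vectors decouple and $w_1=w_2=0$. For $r>0$ the solutions are those of Table~\ref{twovectors}.

\begin{table}
\begin{center}
\begin{tabular}{c|c|c|c}
\hline
Types & $K$ & Condition on $N$, $M$, $r$ & Phases\\
\hline\hline
any & $|K|=1$ & none & $z_1=-K^2z_2^*$\\
\hline
BB & $\pm ir$ & $M=N$ or $M=2-N$ & $z_1=z_2^*$\\
LL & $\pm ir$ & $M=N$ & $z_1=z_2^*$\\
LL & $\pm ir$ & $(1-NM)\,r^2=N^2+NM+M^2-3$ & $z_1=z_2^*$\\
LB & $\pm ir$ & $\Delta\,r^2=(N-1)^2(N+2)(2-M)$ & $z_1=z_2^*$\\
\hline
\end{tabular}
\caption{Coupled solutions with symmetry $O(N)\times O(M)$. In the last four rows $0<r<1$, and $\Delta=(N+1)^2(M-1)^2-(N-1)^2$. Type BL follows by exchanging the sectors. Each solution exists wherever the linear equations $w_1=Mr^2$, $w_2=Nr^2$ admit $\sin^2\psi_1,\sin^2\psi_2\in[0,1]$.}
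\label{twovectors}
\end{center}
\end{table}

To derive the table, observe that the first two equations (\ref{two}) imply $|z_1|^2=|z_2|^2=1-NMr^2$. For $r=1$ the third then only fixes the phase of $K$ up to a sign, and leaves it free if $NM=1$. For $r<1$, $K$ is imaginary and the third equation is $z_1=z_2^*$. It can be satisfied by a choice of the signs of $\cos\psi_2$ and $\sin\psi_2$ if and only if the squared real parts of $z_1$ and $z_2$ agree, or equivalently the squared imaginary parts.

For BB the real parts give $\sin^2\psi_1=\sin^2\psi_2$, and (\ref{two}) yields $(N-M)(2-N-M)\sin^2\psi_1=0$. The case $\sin\psi_1=0$ requires $N=M=0$. For LL they give $(N+1)^2(2-N-Mr^2)=(M+1)^2(2-M-Nr^2)$, which factorizes into the two rows of the table. For LB the imaginary parts give $(N-1)^2(2+N+Mr^2)=4(M-1)^2\sin^2\psi_2$, and the last row follows from $(2-M)\sin^2\psi_2=Nr^2$. At $(N,M)=(0,2)$ or $(2,0)$ a two-component sector of type B has its angle left free by (\ref{w}), and for $r<1$ that angle is fixed by $z_1=z_2^*$.

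The solutions of \cite{DL} are recovered at $M=1$. There the only amplitude of the second sector is the real number $z_2$, and we may regard this sector as type L with the bound $z_2^2\leq4$ lifted. In the notation of that paper, the first row gives L1 and L2 (types LL) and T1 (types BL), the fourth row gives T2, with $r^2=-N-2$, and $N=1$ gives the solutions F. Since type L has the same $z$ as the Potts branch $\kappa=q$, the LL entries also match the solutions S6, V15 and V14 of \cite{LDD}.

For many vectors with small $N_i$, the number of solutions becomes very large. We show this for the gas of nonintersecting loops with $k$ colors and fugacities $N_i>0$, for which all sectors are of type L and all $t_{ij}$ vanish. Then $|K_{ij}|=1$, and the diagonal part of $UU^\dagger=1$ gives $4\cos^2\psi_i=2-{\cal N}$, with ${\cal N}=\sum_iN_i$. {\it There is no solution of this kind for ${\cal N}>2$. For ${\cal N}<2$ there are at least $4^k\,2^{k(k-1)/2}$, and for ${\cal N}<2/\sqrt5$ there are exactly that many.} Only four of them have the symmetry $O({\cal N})$.

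The proof adapts the fixed point method of Newton and Martin for recovering the phase of an amplitude from its modulus \cite{NM} (see \cite{MN} for finite matrices). Choose one of the four values of each $\psi_j$ and write $z_j=\mu_je^{2i\alpha_j}$, where $\mu_j=\sqrt{1-N_j({\cal N}-N_j)}>|1-N_j|$. Put $K_{jl}=e^{i(\alpha_j+\alpha_l+\varphi_{jl})}$. Removing the phases $e^{i\alpha_j}$ from the rows and columns of $U$ leaves a symmetric matrix $X+iY$ with diagonal $\mu_j$. It is unitary if and only if $X^2+Y^2=1$ and $[X,Y]=0$. The diagonal part of the first condition already holds, and the rest is
\begin{equation}
\cos\varphi_{ij}=-\frac{1}{\mu_i+\mu_j}\sum_{l\neq i,j}N_l\cos(\varphi_{il}-\varphi_{jl})\,.
\label{phase}
\end{equation}
The coefficients of the cosines have total modulus at most $({\cal N}-N_i-N_j)/(2-N_i-N_j)\leq{\cal N}/2<1$. Hence no $\sin\varphi_{ij}$ vanishes on a solution. For each of the $2^{k(k-1)/2}$ choices of their signs, the right-hand side of (\ref{phase}) maps the cube $|\cos\varphi_{ij}|\leq{\cal N}/2$ continuously into itself, and Brouwer's theorem provides a solution.

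The condition $[X,Y]=0$ then holds automatically. Indeed, $X^2=1-Y^2$ commutes with $Y$, and the eigenvalues $x_a$ of $X$ are at most one. As $\tr X=\sum_j\mu_j>k-2$, we have $x_a+x_b>0$ for $a\neq b$. In the eigenbasis of $X$, the relation $(x_a^2-x_b^2)Y_{ab}=0$ therefore implies $(x_a-x_b)Y_{ab}=0$. Finally, let $\delta$ be the largest difference between the angles $\varphi_{ij}\in(-\pi,\pi)$ of two solutions with the same signs. Equation (\ref{phase}) gives $\sqrt{1-{\cal N}^2/4}\;\delta\leq{\cal N}\delta$, so that $\delta=0$ when ${\cal N}<2/\sqrt5$. This proves the count. A complete list for $k\geq3$ and arbitrary $N_i<1$ remains open.

The general solution can also be compared with other approaches, and two comparisons bear on its interpretation. First, the Ising families approach free fermions as $d\to-1$ with $t_{ij}<0$. In this limit $K_{ij}$ is proportional, at first order, to the coupling between the energy densities $i$ and $j$, which is a product of left and right $SO(k)$ currents. By the criterion of Chaudhuri and Schwartz \cite{CS}, such a perturbation is exactly marginal only if the currents involved commute, that is if the coupled pairs are disjoint. The connected families with $k\geq4$ should then not be expected to describe conformal theories near this limit, so that solving (\ref{fp}) does not appear sufficient for criticality. Second, the fixed point of three coupled three-state Potts models studied numerically in \cite{DJLP} has no counterpart among our solutions. The decoupling statements, here as in \cite{DL,LDD}, must therefore be read as statements about theories with one multiplet of particles for each order parameter.

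In conclusion, the classification obtained in \cite{DL} for one vector and one Ising variable extends to any number of order parameters. For $n_i\geq1$ the connected solutions are, with one exception, those of (\ref{general}), and the sum rule (\ref{rule}) decides when they exist. For integer parameters, only Ising and five-state Potts variables can couple among the sectors considered, subject to a parity condition. Below $n_i=1$ we have given all solutions for two vectors, and for one vector with $N>0$ and any number of Ising variables, and have shown that nonintersecting loops with $k$ colors admit a number of solutions that grows at least exponentially in $k^2$.

\end{document}
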